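\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumitem}
\setlist{nosep}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\hdim}{hdim}
\DeclareMathOperator{\vdim}{vdim}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Pro}{Pro}
\newcommand{\RZ}{\mathsf{RZ}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Shv}{\mathsf{Shv}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\procdh}{\mathrm{procdh}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\et}{\text{\rm\'et}}
\newcommand{\Fc}{F^{\mathrm{cont}}}
\newcommand{\fft}{\mathsf{fSch}^{\mathrm{fft}}}
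\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\ol}{\overline}

\begin{document}
\title{The homotopy dimension of the pro-cdh topos\\ of a formal scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kelly and Saito bounded the homotopy dimension of the pro-cdh $\infty$-topos of a Noetherian formal scheme by its Krull dimension. We remove the Noetherian hypothesis: the valuative dimension is a bound for every qcqs formal scheme. We find the exact value for all Noetherian formal schemes. In relative dimension $d\geq1$ over a valuation ring of rank $r\geq 1$, possibly infinite, the exact value is $d+\min(r,2)$. We deduce Weibel's vanishing for the motivic cohomology of arbitrary qcqs schemes over a field.
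\end{abstract}
\tableofcontents

\section*{Introduction}

The pro-cdh topology of Kelly and Saito \cite{KS23} is a variant of the cdh topology for which algebraic $K$-theory of Noetherian schemes is a sheaf. Over a scheme of valuative dimension $d$ whose underlying space is Noetherian, its $\infty$-topos has homotopy dimension $\leq 2d$. In \cite{KS24} they removed the factor $2$ by passing to the category $\fft_S$ of formal schemes formally of finite type over a formal scheme $S$. There the topology is generated by Nisnevich coverings and by families $\{\fY\to\fX,\ \fX_Z\to\fX\}$, where $\fX_Z$ is the completion along a closed subset $Z$ and $\fY\to\fX$ is a modification with centre $Z$; see Definition \ref{def:top}.

All formal schemes in this paper are quasi-compact and quasi-separated (qcqs). We write $\hdim(S)$ and $\cd(S)$ for the homotopy dimension and the cohomological dimension of the $\infty$-topos $\Shv_\procdh(\fft_S)$. One has $\cd(S)\leq\hdim(S)$ by \cite[Cor.7.2.2.30]{HTT}. Our starting point is the main theorem of \cite{KS24}.

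\begin{theo}[{\cite[Th.3.1]{KS24}}]\label{thm:KS}
If $S$ is Noetherian, then $\hdim(S)\leq\dim|S|$.
\end{theo}

The definition of the topology does not require $S$ to be Noetherian, but Theorem \ref{thm:KS} does: there is a scheme with two points and $\cd(S)=\infty$ (Example \ref{ex:twopoints}). Let $\vdim(S)$ be the valuative dimension of the reduced scheme $S_\red$. It equals $\dim|S|$ when $S$ is Noetherian \cite[Prop.2.3.2]{EHIK}. Our first result needs no finiteness assumption on the rings or on the underlying space.

\begin{theo}[Corollary \ref{cor:upper}]\label{thm:A}
For every qcqs formal scheme $S$, we have $\hdim(S)\leq\vdim(S)$.
\end{theo}

For the cdh topos of a scheme, the corresponding bound is due to Elmanto, Hoyois, Iwasa and Kelly \cite[Th.2.4.15]{EHIK}. One would like to know whether the bound is an equality. For Noetherian formal schemes it is, with one exception.

\begin{theo}[\S\ref{sec:noeth}]\label{thm:B}
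Let $S$ be a nonempty Noetherian formal scheme of Krull dimension $d\leq\infty$. Then $\cd(S)=\hdim(S)=d$, unless $d=1$ and every one-dimensional connected component of $S$ is the ordinary spectrum of a henselian discrete valuation ring. In that case $\cd(S)=\hdim(S)=0$.
\end{theo}

In general equality fails, and the gap can be infinite. The rank of a valuation ring in the base contributes at most two.

\begin{theo}[Corollary \ref{cor:upper} and \S\ref{sec:val}]\label{thm:C}
Let $V$ be a valuation ring of rank $r\leq\infty$. Let $S$ be a qcqs formal scheme such that $S_\red$ is of finite type over $V$, with fibres of dimension $\leq d$. Then
\[\hdim(S)\leq d+\min(r,2).\]
Suppose that $d,r\geq1$, and that some integral closed subscheme of $S_\red$ surjects onto $\Spec V$ and has generic fibre of dimension $d$. Then
\[\cd(S)=\hdim(S)=d+\min(r,2).\]
\end{theo}

In particular, the pro-cdh $\infty$-topos is hypercomplete over every valuation ring. The upper bound also holds for the cdh topos (Corollary \ref{cor:cdh}), where it improves the bound $d+r$ of \cite{EHIK}. We do not have a formula for $\hdim(S)$ that covers all qcqs $S$.

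Finally, we prove Theorem \ref{thm:A} for pro-objects as well. This extends the axiomatic Weibel vanishing of \cite[Prop.8.10]{EM23} and \cite[Th.5.1]{KS24} from Noetherian schemes to all qcqs schemes, although descent is assumed only for Noetherian ones.

\begin{theo}[Theorem \ref{thm:weibel}]\label{thm:D}
Let $F$ be a presheaf of spectra on qcqs schemes over a Noetherian ring, satisfying the conditions {\rm(Desc)}, {\rm(Fin)}, {\rm(Rig)}$_N$ and {\rm(Val)}$_N$ recalled in \S\ref{sec:weibel}. Then $\pi_iF(X)=0$ for every qcqs $X$ and $i<-N-\vdim(X)$.
\end{theo}

For $K$-theory of ordinary schemes this recovers a theorem of Kelly, Saito and Tamme \cite[Th.B(1)]{KST26}, without using descent on non-Noetherian derived schemes. For the motivic cohomology of Elmanto and Morrow it gives
\begin{equation}\label{eq:mot}
H^i_{\mathrm{mot}}(X,\ZZ(n))=0\quad\text{for } i>n+\vdim(X)
\end{equation}
for every qcqs scheme $X$ over a field. This was known for Noetherian $X$ by \cite{EM23}, and Bouis \cite{Bou25} proved the Noetherian case in mixed characteristic. For non-Noetherian $X$ we know only of weaker bounds in the literature; see \cite[Rem.4.50]{Bou24}.

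We now describe the proofs. As in \cite{EHIK}, \cite{KS23} and \cite{KS24}, we compare the big topos with Nisnevich topoi of Riemann--Zariski spaces. Those papers argue by induction on the dimension. We instead choose a minimal closed subset over which a given sheaf has no section, and work at one of its generic points. The obstruction to gluing then lies on the boundary of a relative Riemann--Zariski space, of the kind studied in \cite{Tem11} and \cite{FK18}. On this boundary pro-cdh coverings split Nisnevich locally, so a single step reduces the problem to Nisnevich topoi whose local rings are valuation rings. The lower bounds come from Chern classes and from the degeneration of a product of elliptic curves.

\section{Preliminaries from formal geometry}

Sheaves take values in spaces unless stated otherwise. As in \cite{HTT}, a $0$-connective space is a nonempty one, and a $1$-connective space is a connected one. If an $\infty$-topos has homotopy dimension $\leq n$, then the global sections of a $k$-connective object are $(k-n)$-connective \cite[Lem.7.2.1.7]{HTT}. A left exact functor that preserves effective epimorphisms preserves connectivity \cite[Prop.6.5.1.18]{HTT}.

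\subsection{Formal schemes}\label{sec:formal}

A formal scheme $\fX$ is locally of the form $\Spf A$, with $A$ complete and separated for a finitely generated ideal, and it has an ideal of definition $\cI$ of finite type. A morphism is \emph{formally of finite type} if it induces a morphism of finite type between the schemes cut out by compatible ideals of definition. We fix $S$ and put $\cC=\fft_S$. This category is essentially small and has finite limits. It contains the qcqs schemes of finite type over $S_\red$.

An \emph{admissible ideal} is an open ideal of finite type. Such an ideal is determined by an ideal of finite type on some scheme $V(\cI^n)$. Hence admissible ideals extend from quasi-compact opens, and their zero sets are the constructible closed subsets $Z\subset|\fX|$. The completion $\fX_Z\to\fX$ is the monomorphism classifying maps with image in $Z$. Reduction identifies the qcqs \'etale formal $\fX$-schemes with the qcqs \'etale $\fX_\red$-schemes, and this defines the Nisnevich site $\fX_\Nis$.

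Over an open $\Spf A$, the blowup $\Bl_\cJ\fX$ of an admissible ideal is the completion of $\Bl_J\Spec A$; see \cite[II.1.1]{FK18}. It is covered by the \emph{charts} obtained by completing the rings $A[J/a]\subset A[1/a]$, where $a$ runs through generators of $J$. The blowup is built from the sheaves $\cJ^m/\cI^n\cJ^m$, each of which is a subquotient of some $\cO_\fX/\cI^N$. It therefore commutes with \'etale base change, and with completion along a constructible closed subset containing $V(\cJ)$.

\subsection{The pro-cdh topology}

\begin{defi}\label{def:top}
Let $Z\subset|\fX|$ be constructible and closed. A morphism $\fY\to\fX$ is a \emph{modification with centre $Z$} if $\fX$ is covered by opens $\Spf A$ over which $\fY$ is the completion of a proper morphism $Y\to\Spec A$ of the following kind: it is an isomorphism outside $V(K)$, for a finitely generated ideal $K$ with $V(K)\cap|\Spf A|\subset Z$.

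The \emph{pro-cdh topology} on $\cC$ is generated by the Nisnevich coverings and the families $\{\fY\to\fX,\ \fX_Z\to\fX\}$ for such modifications.
\end{defi}

For Noetherian $S$ this is the topology of \cite[Def.2.4]{KS24}. The centre of a modification may be enlarged, and $\Bl_\cJ\fX\to\fX$ is a modification with centre $V(\cJ)$. Base changes and diagonals of modifications are modifications, with the inverse image of $Z$ as centre: take the base change or the diagonal of $Y\to\Spec A$.

The next lemma is proved as in \cite[Lem.2.8, 2.10]{KS24}, where the blowup in (2) is attributed to Ayoub.

\begin{lemm}\label{lem:excision}
\begin{enumerate}[label={\rm(\arabic*)}]
\item A presheaf $F$ on $\cC$ is a pro-cdh sheaf if and only if it is a Nisnevich sheaf and $F(\fX)\simeq F(\fY)\times_{F(\fY_Z)}F(\fX_Z)$ for every modification $\fY\to\fX$ with centre $Z$.
\item If $F$ is a pro-cdh sheaf and $|\fX|=Z\cup W$ with $Z,W$ constructible and closed, then $F(\fX)\simeq F(\fX_Z)\times_{F(\fX_{Z\cap W})}F(\fX_W)$.
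\end{enumerate}
\end{lemm}
\begin{proof}
The Nisnevich topology is generated by distinguished squares \cite[App.A]{BH21}. These squares and the squares in (1) are cartesian and have a monomorphism as one side. Both classes are stable under base change and under passing to diagonals. So (1) follows from Voevodsky's criterion \cite[Th.3.2.5]{AHW17}.

For (2) it suffices to show that the two monomorphisms $\fX_Z,\fX_W\to\fX$ form a covering. Locally, write $Z=V(J)$ and $W=V(K)$ with $J,K$ admissible. Then $\fX_{Z\cap W}$ and the charts of $\Bl_{J+K}\fX$ cover $\fX$. On the chart of an element $a\in J$ we have $K\subset(a)$, so each point over $Z$ also lies over $W$. Hence this chart maps to $\fX_W$. By symmetry, the chart of an element of $K$ maps to $\fX_Z$.
\end{proof}

\subsection{Pro-objects}\label{sec:pro}

Let $P=\text{``}\varprojlim\text{''}\,\fX_\alpha$ be an object of $\Pro(\cC)$. We call the $\fX_\alpha$ \emph{stages} of $P$. For a presheaf $F$ on $\cC$, put $F(P)=\varinjlim F(\fX_\alpha)$. This turns cofiltered limits in $\Pro(\cC)$ into colimits.

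The space $|P|=\varprojlim|\fX_\alpha|$ is spectral. We use the following consequences of the compactness of its constructible topology without comment. Constructible subsets, and inclusions between them, come from a stage. The closure of a pro-constructible subset consists of the specializations of its points. A constructible subset containing a generic point is a neighbourhood of that point.

For $x\in|P|$ we have local rings
\[R_x=\varinjlim\cO_{\fX_\alpha,x_\alpha},\qquad \cO_x=\varinjlim\cO_{(\fX_\alpha)_\red,x_\alpha}=R_x/\fn_x.\]
The ideal $\fn_x$ consists of the germs of topologically nilpotent sections, and $\Spec\cO_x$ is the set of generizations of $x$. We define $\vdim(P)$ as the supremum of the ranks of the valuation rings lying between $\cO_x/\fp$ and its fraction field, over all $x$ and all primes $\fp$.

For any closed $Z\subset|P|$, let $P_Z$ be the limit of the completions of the stages along the constructible closed subsets containing the image of $Z$. It classifies maps to $P$ with image in $Z$. We have $|P_Z|=Z$, and the rings $\cO_x$ of $P_Z$ are quotients of those of $P$. For a decreasing family of closed subsets, $P_{\bigcap Z_i}=\varprojlim P_{Z_i}$.

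Let $P_\Nis=\varinjlim(\fX_\alpha)_\Nis$, and regard its objects as pro-objects over $P$. A family in $P_\Nis$ is a covering if and only if each point lifts with the same residue field. Indeed, such a lift spreads out to a constructible subset of a stage, and finitely many of these subsets suffice. The sheaves on $P_\Nis$ are the presheaves satisfying Nisnevich excision, so filtered colimits of sheaves are computed sectionwise. A presheaf $F$ on $\cC$ defines a presheaf $F|_P$ on $P_\Nis$, which is a sheaf if $F$ is a Nisnevich sheaf. We write $\hdim(P_\Nis)$ for the homotopy dimension of $\Shv(P_\Nis)$.

\section{Riemann--Zariski pro-objects}

\subsection{Modifications}

\begin{defi}
Let $P\in\Pro(\cC)$, and let $U\subset|P|$ be a quasi-compact open with complement $W$. A \emph{basic $U$-modification} of $P$ is either
\begin{enumerate}[label=(\roman*)]
\item the base change along a map $P\to\fX$ of a modification of $\fX\in\cC$ whose centre misses the image of $U$, or
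\item a map $P_Z\to P$, where $Z\supset U$ is constructible and closed.
\end{enumerate}
Both are isomorphisms over $U$, and we identify $U$ with its inverse image. A \emph{$U$-modification} is a finite composite of basic ones. The $U$-modifications span a full subcategory $\Mod_U(P)$ of $\Pro(\cC)_{/P}$. They are stable under base change and diagonals, so $\Mod_U(P)$ is closed under finite limits, and hence cofiltered. Put
\[\RZ_U(P)=\varprojlim_{Q\in\Mod_U(P)}Q,\qquad \partial_U(P)=\RZ_U(P)\times_PP_W.\]
For a generic point $\eta$ of $|P|$, let $\RZ_\eta(P)$ be the limit of the cofiltered category $\bigcup_{U\ni\eta}\Mod_U(P)$.
\end{defi}

\begin{defi}
A pro-object $T$ is \emph{saturated} if it has a presentation by stages $\fX_\alpha$ such that, for each $\alpha$ and each admissible ideal $\cJ$ on $\fX_\alpha$, the projection $T\to\fX_\alpha$ has image in $V(\cJ)$ or lifts to $\Bl_\cJ\fX_\alpha$.
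\end{defi}

\begin{lemm}\label{lem:RZ}
\begin{enumerate}[label={\rm(\arabic*)}]
\item Let $Q$ be a $U$-modification of $P$, or $Q=\RZ_U(P)$. Then every pro-cdh sheaf $F$ satisfies $F(P)\simeq F(Q)\times_{F(Q_W)}F(P_W)$.
\item Every point of $\RZ_U(P)$ is a specialization of a point of $U$. Every point of $\RZ_\eta(P)$ is a specialization of $\eta$.
\item The pro-objects $\RZ_\eta(P)$ and $\partial_U(P)$ are saturated.
\end{enumerate}
\end{lemm}
\begin{proof}
(1) For type (i), the centre is contained in $W$ at a large stage, so the square is a filtered colimit of squares from Lemma \ref{lem:excision}(1). For type (ii) we have $Z\cup W=|P|$, and Lemma \ref{lem:excision}(2) applies in the same way. The general case follows by pasting squares and taking a filtered colimit.

(2) A basic $U$-modification of $\RZ_U(P)$ is the base change of a basic $U$-modification $Q'\to Q$ of some $Q\in\Mod_U(P)$. Since $Q'$ again belongs to $\Mod_U(P)$, it has a section. For type (ii), this says that a constructible closed subset containing $U$ is the whole space. So $U$ is dense. For $\RZ_\eta(P)$, note that a constructible subset containing $\eta$ contains some $U\ni\eta$. Hence the same argument gives a section of each modification whose centre misses $\eta$, and shows that $\eta$ is dense.

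(3) Let $\cJ$ be an admissible ideal on a stage of $\RZ_\eta(P)$. If $V(\cJ)$ contains the image of $\eta$, then it contains the whole image by (2). Otherwise we have just seen that the blowup acquires a section.

Next, let $\fY_\alpha$ be stages of $\RZ_U(P)$ on which $W$ is defined. Then the $(\fY_\alpha)_W$ are stages of $\partial_U(P)$. An admissible ideal on $(\fY_\alpha)_W$ is induced by an admissible ideal $\cJ$ on $\fY_\alpha$ with $V(\cJ)\subset W$. So $\RZ_U(P)$ lifts to $\Bl_\cJ\fY_\alpha$. Therefore $\partial_U(P)$ lifts to $(\Bl_\cJ\fY_\alpha)_W=\Bl_\cJ((\fY_\alpha)_W)$.
\end{proof}

\subsection{Restriction to saturated pro-objects}

The divisibility argument below is the one in \cite[Lem.4.6]{KS24}. The device of adding an ideal of definition to the centre of a blowup comes from Ayoub's argument in \cite[Lem.2.9]{KS24}.

\begin{prop}\label{prop:sat}
Let $T$ be saturated.
\begin{enumerate}[label={\rm(\arabic*)}]
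\item For every $t\in|T|$, the ring $\cO_t$ is a valuation ring.
\item Let $T'\in T_\Nis$ and $\fX\in\cC$. Every map $T'\to\fX$ lifts, Nisnevich locally on $T'$, to any given pro-cdh covering of $\fX$.
\item The functor $\Shv_\procdh(\cC)\to\Shv(T_\Nis)$, $F\mapsto F|_T$, preserves connectivity.
\item For a presheaf $F$ of spaces or of complexes on $\cC$, both $(a_\Nis F)|_T$ and $(a_\procdh F)|_T$ are the sheafification of $F|_T$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Write $R=R_t$ and $\fn=\fn_t$. Let $a,b\in R$, not both in $\fn$. Represent them on an open $\Spf A$ of a stage, with finitely generated ideal of definition $I$. Extend $J=(a,b)+I$ to an admissible ideal $\cJ$ on that stage. If $T$ mapped into $V(\cJ)$, then $\cJ$ would be topologically nilpotent at a later stage, and we would have $JR\subset\fn$. So $T$ lifts to the blowup. Thus $JR$ is generated by $a$, by $b$, or by an element of $I$. The last case is impossible, because $IR\subset\fn$. Hence one of $a,b$ divides the other.

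It follows that the reduced local ring $R/\fn$ is a valuation ring. If $s\notin\fn$ and $\nu\in\fn$, then $s$ divides $\nu$, and the quotient lies in the prime ideal $\fn$. So
\begin{equation}\label{eq:div}
\fn=s\fn\quad\text{for } s\in R\setminus\fn.
\end{equation}

(2) The sieves with this lifting property form a topology. So it suffices to treat a covering $\{\fY,\fX_Z\}$ as in Definition \ref{def:top}. We find a lift on an open neighbourhood of a given point $t'\in|T'|$. Let $t$ be its image in $|T|$, and write $R'=R_{t'}$ and $\fn'=\fn_{t'}$.

We may assume that $\fX=\Spf A$ and that $\fY$ is the completion of $Y\to\Spec A$ as in the definition. A proper morphism of qcqs schemes which is an isomorphism over a quasi-compact open is dominated by a blowup with finitely presented centre outside that open \cite[081T]{Stacks}. So we may take $Y=\Bl_K\Spec A$, with $K$ finitely generated and $V(K)\cap|\fX|\subset Z$. If $KR'\subset\fn'$, then a neighbourhood of $t'$ maps to $\fX_Z$.

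Suppose that $KR'\not\subset\fn'$. The map $R/\fn\to R'/\fn'$ is local and essentially \'etale. Hence $R'/\fn'$ is a valuation ring with the same value group \cite[0ASJ]{Stacks}. Thus $KR'+\fn'=sR'+\fn'$ for some $s\in R\setminus\fn$. \'Etale base change commutes with reduction, so $\fn'=\fn R'$, and \eqref{eq:div} gives $\fn'=s\fn'$. Therefore $KR'+s\fn'=sR'$. By Nakayama's lemma, $KR'=sR'$.

Choose an open $\Spf A_1$ of a stage of $T$ on which $s$ is defined, and a neighbourhood $\Spf B$ of $t'$ in the corresponding stage of $T'$, such that $\Spf B$ is \'etale over $\Spf A_1$, the map to $\fX$ is defined on $\Spf B$, and $KB=sB$. Put $J=sA_1+I$, where $I\subset A_1$ is a finitely generated ideal of definition. As in (1), $T$ lifts to the blowup of an extension of $J$. By \'etale base change, a neighbourhood of $t'$ lifts to $\Bl_{JB}\Spf B$.

Since $JR'\not\subset\fn'$, the point $t'$ does not map to the chart of an element of $I$. So a neighbourhood of $t'$ maps to the chart of $s$. In the ring $B[JB/s]$, the ideal $K$ generates the invertible ideal $(s)$. Hence $\Spec B[JB/s]\to\Spec A$ lifts to $Y$. After completion, the chart of $s$ lifts to $\fY$.

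(3) The functor is left exact, and it preserves effective epimorphisms by (2).

(4) The functor $F\mapsto a_\Nis(F|_T)$ on presheaves preserves colimits and finite limits. By (2) it inverts pro-cdh covering sieves. So it inverts $F\to a_\Nis F$ and $F\to a_\procdh F$. The restrictions of these two targets are already sheaves.
\end{proof}

\section{Homotopy dimension}

Call a pro-cdh sheaf $F$ \emph{weakly $k$-connective} if $F|_T$ is $k$-connective for every saturated $T$. By Proposition \ref{prop:sat}(3), a $k$-connective sheaf is weakly $k$-connective. All our upper bounds follow from the next theorem.

\begin{theo}\label{thm:upper}
Let $k\geq n\geq0$, and let $F$ be a weakly $k$-connective pro-cdh sheaf on $\cC$. Then $F(P)$ is $(k-n)$-connective in each of the following cases.
\begin{enumerate}[label={\rm(\arabic*)}]
\item $P\in\Pro(\cC)$ and $\vdim(P)\leq n$.
\item $P=S$, the scheme $S_\red$ is of finite type over a valuation ring with fibres of dimension $\leq d$, and $n=d+2$.
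\end{enumerate}
\end{theo}

\subsection{Nisnevich sheaves over valuation rings}

In this subsection, $T$ is a pro-object all of whose rings $\cO_t$ are valuation rings, and sheaves are sheaves on $T_\Nis$.

For a closed subset $Z\subset|T|$, let $\Omega_Z$ be the subterminal sheaf which is a point exactly on those $T'$ whose image misses $Z$. Let $\Shv_Z$ be the closed subtopos of sheaves that are contractible on all such $T'$. The left exact reflection onto it is
\[G\mapsto G_Z=G\sqcup_{G\times\Omega_Z}\Omega_Z,\]
see \cite[\S7.3.2]{HTT}. The inclusion of $\Shv_Z$ preserves limits and weakly contractible colimits, and hence connectivity. So $G\mapsto G_Z$ preserves connectivity. We have $(G_Z)_{Z'}=G_{Z\cap Z'}$. For a decreasing family of closed subsets, quasi-compactness gives $\Omega_{\bigcap Z_i}=\varinjlim\Omega_{Z_i}$, and so
\begin{equation}\label{eq:cont}
G_{\bigcap Z_i}(T)=\varinjlim G_{Z_i}(T).
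\end{equation}
For a quasi-compact open $U$ with complement $W$, put $G^U(T')=G(T'\times_TU)$. This sheaf lies in $\Shv_{\ol U}$. The recollement \cite[Prop.A.8.15]{HA} gives
\begin{equation}\label{eq:glue}
G(T)\simeq G(U)\times_{(G^U)_W(T)}G_W(T).
\end{equation}

\begin{lemm}\label{lem:push}
The functor $\Shv(T_\Nis)\to\Shv_{\ol U}$, $G\mapsto G^U$, preserves colimits and finite limits. In particular it preserves connectivity, and $(G_Z)^U\simeq(G^U)_{\ol{Z\cap U}}$.
\end{lemm}
\begin{proof}
On presheaves, the functor $G\mapsto(a_\Nis G^U)_{\ol U}$ preserves colimits and finite limits. It suffices to show that it inverts covering sieves.

Let $T'\times_TU\to T_1$ be a map in $T_\Nis$, and let $t'\in|T'|$ lie over $\ol U$. The inverse image of $U$ in $\Spec\cO_{t'}^h$ is a nonempty quasi-compact open in the spectrum of a henselian valuation ring. It is therefore the spectrum of a localization at a prime, which is again henselian local. So any covering of $T_1$ splits over it. By finite presentation, the covering splits over $T''\times_TU$ for some Nisnevich neighbourhood $T''$ of $t'$. These $T''$, together with the quasi-compact opens of $T'$ that miss $\ol U$, cover $T'$. Thus the inclusion of a covering sieve is sent to a monomorphism which is an effective epimorphism in $\Shv_{\ol U}$, as required.

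The last formula follows from $(\Omega_Z)^U=\Omega_{\ol{Z\cap U}}$, which holds because \'etale maps have open image.
\end{proof}

The following lemma is a version for pro-objects of the bound of Clausen and Mathew \cite[Th.3.18]{CM21}. Our hypothesis on $T$ allows a short proof.

\begin{lemm}\label{lem:N1}
Let $Z\subset|T|$ be closed of dimension $\leq d$, and let $G$ be $n$-connective with $n\geq d$. Then $G_Z(T)$ is $(n-d)$-connective. In particular $\hdim(T_\Nis)\leq\dim|T|$.
\end{lemm}
\begin{proof}
We use induction on $d$. The case $d=-1$, that is $Z=\emptyset$, is trivial. By passing to sheaves of paths, it suffices to show that $G_Z(T)\neq\emptyset$. Suppose not. By \eqref{eq:cont} and Zorn's lemma, we may assume that $Z$ is minimal with $G_Z(T)=\emptyset$. Replace $G$ by $G_Z$, and choose a generic point $\eta$ of $Z$.

There is a Nisnevich neighbourhood $T'$ of $\eta$ with $G(T')\neq\emptyset$. After shrinking $T'$, the reduction of $T'\to T$ at some stage is an isomorphism over a constructible locally closed subset containing the image of $\eta$. Since $\eta$ is generic in $Z$, we find a quasi-compact open $U\ni\eta$ and a constructible closed $D\subset U$ such that $U\cap Z\subset D$, and such that $U\setminus D$ and $T'\times_TU$ form a distinguished square over $U$. As $G$ is contractible over $U\setminus D$, we get $G(U)\simeq G(T'\times_TU)\neq\emptyset$.

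Let $W$ be the complement of $U$. Then $G_W(T)\neq\emptyset$ by minimality. By Lemma \ref{lem:push}, $G^U$ is $n$-connective and $(G^U)_W=(G^U)_L$, where $L=\ol{Z\cap U}\setminus U$. Each point of $L$ has a proper generization in $Z$, so $\dim L\leq d-1$. By induction $(G^U)_W(T)$ is connected. Now \eqref{eq:glue} gives $G(T)\neq\emptyset$, a contradiction.
\end{proof}

\begin{lemm}\label{lem:N2}
Suppose that $S_\red$ is a scheme over a valuation ring $V$, and that the fibres of $|T|\to\Spec V$ have dimension $\leq d$. Then $\hdim(T_\Nis)\leq d+1$.
\end{lemm}
\begin{proof}
For a prime $\fq\subset V$, let $Z(\fq)$ be the inverse image of $\Spec V/\fq$. For $f\in V$, let $T_f$ be the open where $f$ is invertible. In the pro-object $\varprojlim_{f\notin\fq}T_f$, the subset $Z(\fq)$ cuts out the fibre over $\fq$. Pullback to this pro-object preserves connectivity and is computed by a filtered colimit. So Lemma \ref{lem:N1} shows that
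\begin{equation}\label{eq:fibre}
\varinjlim_{f\notin\fq}H_{Z(\fq)}(T_f)\ \text{ is connected for every $(d+1)$-connective $H$.}
\end{equation}

Suppose that $G$ is $(d+1)$-connective and $G(T)=\emptyset$. By \eqref{eq:cont} there is a largest prime $\fq$ with $G_{Z(\fq)}(T)=\emptyset$. Replace $G$ by $G_{Z(\fq)}$. By \eqref{eq:fibre}, $G$ has a section over $U=T_f$ for some $f\notin\fq$, and $f$ cannot be a unit. Put $\fp=\sqrt{fV}$, so that $W=Z(\fp)$ is the complement of $U$. Since $\fp\supsetneq\fq$, we have $G_W(T)\neq\emptyset$. Put $H=G^U$, which is $(d+1)$-connective. By \eqref{eq:glue}, we get a contradiction once $H_W(T)$ is connected. By \eqref{eq:fibre}, it suffices to show that $H_W(T)\to H_W(T_g)$ is an equivalence for every $g\notin\fp$.

We claim that each $t\in W\cap\ol U$ has a generization over $\fp$. Let $\fq_0$ be the kernel of $V\to\cO_t$. As $t$ has a generization in $U$, we have $\fq_0\subset\fp$. The domain $\cO_t$ is torsion free over the valuation ring $V/\fq_0$, hence flat. So the claim follows by going down.

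Let $W'$ be the closure of $W\cap T_g$. By the claim, $W'\cap\ol U=W\cap\ol U$. We have $H=H_{\ol U}$, and $H^{T_g}=H$ because $U\subset T_g$. Hence Lemma \ref{lem:push} gives
\[(H_W)^{T_g}\simeq H_{W'}\simeq H_{W'\cap\ol U}\simeq H_W.\]
So $H_W$ is a direct image from $T_g$, which gives the required equivalence.
\end{proof}

\subsection{Proof of the upper bounds}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
We first show that
\begin{equation}\label{eq:bounds}
\hdim\bigl(\RZ_\eta(P_Z)_\Nis\bigr)\leq n,\qquad \hdim\bigl(\partial_U(P_Z)_\Nis\bigr)\leq n-1
\end{equation}
for every closed $Z\subset|P|$, generic point $\eta\in Z$ and quasi-compact open $U\subset Z$. Both pro-objects are saturated, so Lemmas \ref{lem:N1} and \ref{lem:N2} apply to them.

Let $t_0\leadsto\dots\leadsto t_m$ be a chain of proper specializations in $\RZ_\eta(P_Z)$ or $\RZ_U(P_Z)$. By Lemma \ref{lem:RZ}(2), $t_0$ has a generization $u$ which equals $\eta$ or lies in $U$, respectively. The field $\kappa(u)$ is the same as for $P$. A finite chain of primes in a domain lifts to some valuation overring \cite[Cor.19.7]{Gil72}. So there is a valuation ring $V'$ of $\kappa(u)$ which contains the image of $\cO_{t_m}$ and has primes $\fp_0\subsetneq\dots\subsetneq\fp_m$ over the $t_i$.

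In case (1), $V'$ has rank $\leq\vdim(P)\leq n$, so $m\leq n$. If the chain lies in $\partial_U(P_Z)$, then $\fp_0\neq0$, so $m\leq n-1$. Lemma \ref{lem:N1} now gives \eqref{eq:bounds}.

In case (2), let $V$ be the base, and suppose that all the $t_i$ lie over one prime $\fp\subset V$. The field $\kappa(u)$ has transcendence degree $\leq d$ over the residue field of its image in $\Spec V$. Hence $\kappa(\fp_0)$ has transcendence degree $\leq d$ over $\kappa(\fp)$. Its valuation ring $(V'/\fp_0)_{\fp_m}$ contains $\kappa(\fp)$, so $m\leq d$. By Lemma \ref{lem:N2}, both dimensions in \eqref{eq:bounds} are at most $d+1=n-1$.

We now deduce the theorem from \eqref{eq:bounds}. Two points of $F(P)$ come from a stage $\fX$, and the paths between them form a weakly $(k-1)$-connective sheaf on $\cC_{/\fX}$. So it suffices to show that $F(P)\neq\emptyset$ for every weakly $n$-connective sheaf $F$ defined over a stage of $P$.

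Suppose that $F(P)=\emptyset$. Since $F(P_{\bigcap Z_i})=\varinjlim F(P_{Z_i})$, there is a minimal closed $Z$ with $F(P_Z)=\emptyset$. It is nonempty; let $\eta$ be one of its generic points. By \eqref{eq:bounds}, $F(\RZ_\eta(P_Z))\neq\emptyset$. Hence $F$ has a section over a $U$-modification of $P_Z$ for some $U\ni\eta$, and so over $\RZ_U(P_Z)$. Lemma \ref{lem:RZ}(1) gives
\[F(P_Z)\simeq F(\RZ_U(P_Z))\times_{F(\partial_U(P_Z))}F(P_{Z\setminus U}).\]
The last factor is nonempty by minimality, and $F(\partial_U(P_Z))$ is connected by \eqref{eq:bounds}. Thus $F(P_Z)\neq\emptyset$, a contradiction.
\end{proof}

\begin{coro}\label{cor:upper}
Theorem \ref{thm:A} and the upper bound in Theorem \ref{thm:C} hold. If $\vdim(S)<\infty$, or if $S_\red$ is of finite type over a valuation ring, then $\Shv_\procdh(\cC)$ is hypercomplete.
\end{coro}
\begin{proof}
Take $P=S$ in Theorem \ref{thm:upper}. In the situation of Theorem \ref{thm:C}, use also that $\vdim(S)\leq d+r$ \cite[\S2.3]{EHIK}. Each of the two hypotheses in the last assertion passes to all objects of $\cC$ \cite[\S2.3]{EHIK}. So all slices over objects of $\cC$ have finite homotopy dimension, and an $\infty$-connective map is an equivalence on sections.
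\end{proof}

\begin{coro}\label{cor:cdh}
Let $X$ be a qcqs scheme of finite type over a valuation ring of rank $r\leq\infty$, with fibres of dimension $\leq d$. The $\infty$-topos of cdh sheaves on finitely presented $X$-schemes has homotopy dimension $\leq d+\min(r,2)$ and is hypercomplete.
\end{coro}
\begin{proof}
Take $S=X$. A cdh sheaf $G$ extends to a finitary sheaf on qcqs $X$-schemes, which sends all abstract blowup squares to cartesian squares \cite[\S2.1]{EHIK}. So $F(\fY)=G(\fY_\red)$ is a pro-cdh sheaf with $F(X)=G(X)$.

Let $T$ be saturated. The functor $G\mapsto F|_T$ is left exact. The colimit of $F$ over the Nisnevich neighbourhoods of a point $t'$ of $T'\in T_\Nis$ is $G(\cO^h_{t'})$. Since cdh coverings split over henselian valuation rings, the functor preserves effective epimorphisms. Hence $F$ is weakly $k$-connective if $G$ is $k$-connective. Now argue as in Corollary \ref{cor:upper}.
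\end{proof}

\section{Lower bounds}

\subsection{Classes on exceptional fibres}

In this section $H^*$ denotes pro-cdh cohomology. Let $F$ be a presheaf of complexes of abelian groups on reduced qcqs $S_\red$-schemes, with cohomology in a fixed range of degrees $[-k,0]$. We regard it as a presheaf on $\cC$ through $\fX\mapsto\fX_\red$.

For an integral scheme $Y\in\cC$ with generic point $\eta$, write $\RZ(Y)=\RZ_\eta(Y)$. A cohomology class on $Y$ which vanishes on $\RZ(Y)$ vanishes on some $U$-modification with $U\ni\eta$. It then vanishes on the reduced closure of $\eta$ in that modification, which is integral, proper and birational over $Y$. By an \emph{alteration} we mean a proper, surjective, generically finite morphism of integral schemes.

\begin{lemm}\label{lem:kill}
Suppose that $\cd(S)\leq m$. Let $\fY\to S$ be a $U$-modification, and put $W=|S|\setminus U$. Let $E\subset Y\subset\fY_\red$ be integral closed subschemes such that $Y$ meets $U$ and $E$ lies over $W$. Let $D\subset S_\red$ be the image of $E$, and suppose that $\hdim(\RZ(D)_\Nis)<m$. Then every $c\in H^m_\Nis(\fY_W,F)$ vanishes in $H^m_\Nis(E'',F)$ for some alteration $E''\to E$.
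\end{lemm}
\begin{proof}
Let $F'$ be the presheaf which equals $F$ on objects mapping into $W$, and is zero on all other objects. Then $H^{m+1}(S,F')=0$. By Lemma \ref{lem:RZ}(1), the image of $c$ in $H^m(\fY_W,F)$ is the sum of the restrictions of classes $c_1\in H^m(\fY,F')$ and $c_2\in H^m(S_W,F)$.

Every nonempty object of $\RZ(Y)_\Nis$ has a point over the generic point of $Y$, so $F'$ vanishes on it. By Proposition \ref{prop:sat}(4), $c_1$ vanishes on $\RZ(Y)$, and hence on a birational alteration $Y'\to Y$. By the same proposition and the hypothesis on $D$, the class $c_2$ vanishes on a birational alteration $D'\to D$.

Let $E'$ be the reduced closure of a closed point in the generic fibre of $Y'\times_YE\times_DD'\to E$. Then $E'\to E$ is an alteration, and $c$ vanishes in $H^m(E',F)$. By Proposition \ref{prop:sat}(4) again, it vanishes in $H^m_\Nis(\RZ(E'),F)$. So it vanishes in the Nisnevich cohomology of a birational alteration $E''\to E'$.
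\end{proof}

\begin{prop}\label{prop:fibre}
Let $X\subset S_\red$ be an integral closed subscheme, and let $Y\to X$ be the blowup of a nonzero ideal of finite type. If the fibre over a closed point $x$ has dimension $\geq m\geq1$, then $\cd(S)\geq m+1$.
\end{prop}
\begin{proof}
Suppose that $\cd(S)\leq m$. Lift the ideal to an admissible ideal $\cJ$ on $S$. Put $\fY=\Bl_\cJ S$ and $W=V(\cJ)$, so that $Y$ is a closed subscheme of $\fY_\red$. Choose an integral closed $E\subset Y_x$ of dimension $m$. Then $D=\{x\}$, and $\RZ(D)_\Nis$ has homotopy dimension $0$.

Let $F$ be the $m$-fold derived tensor power of the presheaf $\cO^\times$. Let $c\in H^m_\Nis(\fY_W,F)$ be the $m$-th power of the class of $\cO(1)$. By Lemma \ref{lem:kill}, $c$ vanishes on an alteration of $E$. By \cite{dJ96}, it then vanishes on a smooth projective alteration $M$ of an irreducible component of $E\otimes\ol{\kappa(x)}$.

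For a prime $\ell$ invertible in $\kappa(x)$, the Kummer sequence gives a map $F\to R\Gamma_\et(-,\mu_\ell^{\otimes m})[m]$ over $M$. It sends $c$ to $\pm c_1(\cO(1))^m\in H^{2m}_\et(M,\mu_\ell^{\otimes m})$. So the degree of $\cO(1)$ on $M$ is divisible by every such $\ell$. But this degree is positive, because $\cO(1)$ is ample on $E$.
\end{proof}

\begin{exam}\label{ex:twopoints}
Let $K=k(x_1,\dots,x_m)$ with $k$ a field and $m\geq1$, and consider the classical ring $A=k+tK[[t]]$. Its spectrum $S$ has two points. The nontrivial valuation overrings of $A$ are the inverse images in $K[[t]]$ of the valuation rings of $K/k$, so $\vdim(S)=m+1$. The blowup of $(t,tx_1,\dots,tx_m)$ has the chart $k[x_1,\dots,x_m]+tK[[t]]$, whose closed fibre is $\bA^m_k$. Hence $\cd(S)=\hdim(S)=m+1$. With infinitely many variables we get $\cd(S)=\infty$. A related failure of Krull dimension, for negative $K$-groups, was found by Kelly \cite{Kel26}.
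\end{exam}

\subsection{Noetherian formal schemes}\label{sec:noeth}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We know that $\cd(S)\leq\hdim(S)\leq d$, which settles $d=0$. Let $e$ be an integer with $2\leq e\leq d$. Choose an integral closed $X\subset S_\red$ and a closed point $x$ with $\dim\cO_{X,x}\geq e$. The blowup of $X$ in $x$ has a fibre of dimension $\geq e-1$. So $\cd(S)\geq e$ by Proposition \ref{prop:fibre}. This settles $d\geq2$.

For $d=1$ we may assume that $S$ is connected. Over the spectrum of a henselian discrete valuation ring, each generating covering has a member with a section, by Hensel's lemma or the valuative criterion. So every covering sieve is trivial, and $\hdim(S)=0$. Covering sieves are also trivial on any formal scheme with one point.

Conversely, suppose that $\cd(S)=0$. By Lemma \ref{lem:excision}(1), locally constant functions form a pro-cdh sheaf, so $H^0(S,\ZZ)=\ZZ$. Let the final sheaf be the union of two subsheaves $O_1,O_2$. Their free abelian sheaves fit into an exact sequence
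\[0\to\ZZ[O_1\cap O_2]\to\ZZ[O_1]\oplus\ZZ[O_2]\to\ZZ\to0.\]
Since $H^1$ vanishes, some $\ZZ[O_i]\subset\ZZ$ contains a nonzero integer, and then $O_i$ is the final sheaf. Thus \emph{in each finite covering of $S$, one member is a covering by itself}.

Coverings are surjective on points. Applying this to the completions along the irreducible components (Lemma \ref{lem:excision}), we see that $|S|$ is irreducible. Applying it to the complements of two closed points, we see that $|S|=\{\eta,x\}$. So $S=\Spf A$, with $(A,\fm)$ Noetherian local.

In the covering $\{\Bl_\fm S,\ S_{\{x\}}\}$, the blowup must be a covering by itself. So the one-point formal scheme $S_{\{x\}}$ lifts to it. Hence $\fm$ becomes principal in the $\fm$-adic completion, and so $\fm$ is principal. Since $\dim|S|=1$, the ring $A$ is a discrete valuation ring and its ideal of definition is zero.

Finally, let $\Spec B$ be a connected Nisnevich neighbourhood of $x$. Together with $\eta$ it covers $S$, so it covers $S$ by itself. Then $\eta$ lifts to it. Hence $B$ is a proper subring of the fraction field of $A$ containing $A$, and $B=A$. Thus $A$ is henselian.
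\end{proof}

\subsection{Formal schemes over valuation rings}\label{sec:val}

We prove the lower bound in Theorem \ref{thm:C}. Let $X\subset S_\red$ be the given integral closed subscheme, and let $\fm$ be the maximal ideal of $V$. If $r=1$, put $\fp=\fm$. If $r\geq2$, choose a prime $\fp\neq0,\fm$. Fix a nonzero $\pi\in\fp$.

\medskip\noindent\emph{Step 1: an exceptional subscheme.}
Choose a closed point $x\in X$ over $\fm$. Choose an affine open $\fU\ni x$ of $S$ and $t_1,\dots,t_d\in\cO(\fU)$ whose only common zero over $\fm$ is $x$. The map $t\colon X\cap\fU\to\bA^d_V$ is quasi-finite at $x$, hence at all generizations of $x$. It is dominant for dimension reasons.

Let $V_1$ be the localization of $V[t_1/\pi,\dots,t_d/\pi]$ at the prime generated by $\fm$. This is a Gauss valuation ring, centred at $t(x)$. It extends to a valuation ring $V_2$ of the function field of $X$ centred at $x$. Indeed, by Zariski's main theorem $\cO_{X,x}$ is a localization of a finite extension of the normal domain $V[t_1,\dots,t_d]$. In the integral closure of this domain in a normal closure of the field extension, all primes over $t(x)$ are conjugate. So any extension of $V_1$ to the normal closure has a conjugate centred over $x$.

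Lift $\pi$ to $\cO(\fU)$. Choose an admissible ideal $\cJ\supset\cI$ on $S$ which restricts to $(\pi,t_1,\dots,t_d)+\cI$ on $\fU$. Put $W=V(\cJ)$ and $U=|S|\setminus W$. Let $Y$ be the blowup of $X$ in $\cJ\cO_X$.

Let $\fp_2\subset V_2$ be the prime over $\fp V_1$. Let $E\subset Y$ be the closure of its centre on $Y$, and let $D\subset X$ be the closure of its centre $x'$ on $X$. The point $x'$ is a generization of $x$ lying over $(\fp,t_1,\dots,t_d)$. So $D\subset W$, and $\kappa(x')$ is finite over $\kappa(\fp)$. The functions $t_i/\pi$ on $E$ are algebraically independent over $\kappa(\fp)$, hence over $\kappa(x')$.

If $r=1$, then $x'=x$ and $\dim E\geq d$. So $\cd(S)\geq d+1$ by Proposition \ref{prop:fibre}. From now on let $r\geq2$, and suppose for a contradiction that $\cd(S)\leq d+1$.

\medskip\noindent\emph{Step 2: a class of degree $d+1$.}
Let $\fY$ be the completion of $\Bl_\cJ S$ along the common zero set of the sections of $\cO(1)$ coming from $\cI$. This is a $U$-modification of $S$, and $Y\subset\fY_\red$. Over $\fU$, the sections $\pi,t_1,\dots,t_d$ generate $\cO(1)$ on $\fY$. They define a $V$-morphism
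\[\phi\colon(\fY\times_S\fU)_\red\to\PP^d_V.\]

For $a\in\fm\setminus\fp$, let $W_a\subset W$ be the zero set of $a$. These sets form a decreasing family whose intersection is the closed fibre of $W$. The open $\fU$ meets this fibre in $\{x\}$, which is open and closed in it. An open and closed subset of the intersection comes from some $W_a$. So we can fix $a$ such that $W_a\cap\fU$ is closed in $|S|$.

Let $C\subset\PP^2_V$ be the cubic $y^2z+xyz=x^3+az^3$. Its discriminant $-a(1+432a)$ does not lie in $\fp$. Its reduction modulo $a$ is a projective line with two sections glued together. The covering by an infinite chain of projective lines is a Nisnevich $\ZZ$-torsor on this reduction. Put $B=C^d$, and let
\[\gamma\in H^d_\Nis(B\otimes_VV/a,\ZZ)\]
be the external power of the class of this torsor.

Let $j$ be the inclusion of $\{a\neq0\}$ in $B$. Choose a finite map $q\colon B\to(\PP^1_V)^d\to\PP^d_V$, and put $G=q_*j_!\ZZ$. The boundary $\delta\gamma$ is a class of degree $d+1$ with coefficients in $j_!\ZZ$ and with supports in $\{a=0\}$. Finite direct images of Nisnevich sheaves are exact. So $\delta\gamma$ defines a class
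\[\theta\in H^{d+1}_{\{a=0\}}\bigl((\PP^d_V)_\Nis,G\bigr).\]

For a reduced qcqs $S_\red$-scheme $M$, put
\[F(M)=\bigoplus_{\psi\colon M\to\PP^d_V}\Gamma(M_\Nis,\psi^*G),\]
where $\psi$ runs through the $V$-morphisms. The summand indexed by $\phi$ gives a map $\phi^*G\to F$. Thus $\phi^*\theta$ gives a class with coefficients in $F$ on the part of $\fY_W$ over $\fU$, with supports over $W_a\cap\fU$. This support is closed in $\fY_W$. By excision, the class extends to some $c\in H^{d+1}_\Nis(\fY_W,F)$.

Since $\kappa(x')/\kappa(\fp)$ is finite, the fibres of $|\RZ(D)|\to\Spec V$ have dimension $\leq0$. So $\hdim(\RZ(D)_\Nis)\leq1<d+1$ by Lemma \ref{lem:N2}. By Lemma \ref{lem:kill}, $c$ vanishes on an alteration $E''\to E$.

\medskip\noindent\emph{Step 3: the contradiction.}
Let $L$ be an algebraic closure of $\kappa(x')$, and let $A$ be a valuation ring of $L$ dominating $\cO_{D,x}$. It is strictly henselian, and $\Spec A\to D$ has image in $\fU$. By Step 1, some irreducible component of $E''\times_D\Spec A$ dominates $\PP^d_A$ through $\phi$. Let $N$ be its normalization.

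A qcqs \'etale $N$-scheme is a finite disjoint union of integral schemes, and maps between integral ones are dominant. So distinct maps from an integral one to $\PP^d_V$ remain distinct after restriction to another. Hence projection to the summand $\phi$, on each connected component, is a retraction of $\phi^*G\to F$ on $N_\Nis$. As $c$ vanishes on $N$, we get $\phi^*\theta=0$ in $H^{d+1}_\Nis(N,\phi^*G)$. Therefore $\delta\gamma$ vanishes on $B'=B\times_{\PP^d_V}N$. In other words, the pullback of $\gamma$ extends to a class $\tilde\gamma\in H^d_\Nis(B',\ZZ)$.

The map $B'_L\to B_L$ is proper and surjective. By \cite{dJ96}, there is a smooth projective alteration $M\to B_L$ which factors through $B'_L$. Choose a prime $\ell$ which is invertible in $A$ and does not divide the degree of this alteration.

By proper base change, the \'etale class of $\gamma$ modulo $\ell$ on the closed fibre of $B_A$ extends uniquely to $\gamma_\ell\in H^d_\et(B_A,\ZZ/\ell)$. Proper base change also applies to $B'$, which is a limit of proper $A$-schemes with finite transition maps. So the pullback of $\gamma_\ell$ to $B'$ is the image of $\tilde\gamma$. Now $H^d_\Nis(M,\ZZ)=0$, because on a normal variety $\ZZ$ is the derived direct image of its restriction to the generic point. Hence $\gamma_\ell$ vanishes on $M$. As $B_L$ is smooth and projective, the choice of $\ell$ shows that $\gamma_\ell$ vanishes on $B_L$.

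On the other hand, $\gamma_\ell$ is the external power of the class of a $\ZZ/\ell$-torsor $C'\to C_A$ whose closed fibre is a cycle of $\ell$ projective lines. That fibre is reduced and connected, so $C'_L$ is connected by semicontinuity of $h^0(\cO)$. Thus the torsor is nontrivial on $C_L$. By the K\"unneth formula, $\gamma_\ell$ is nonzero on $B_L$. This contradiction shows that $\cd(S)\geq d+2$, and completes the proof of Theorem \ref{thm:C}.\qed

\section{Weibel's vanishing for qcqs schemes}\label{sec:weibel}

The four conditions below are those of \cite[Th.5.1]{KS24}, with (Fin) stated for schemes rather than rings. For a Zariski sheaf the two forms of (Fin) are equivalent.

\begin{theo}\label{thm:weibel}
Let $k$ be a Noetherian ring and $N$ an integer. Let $F$ be a presheaf of spectra on qcqs $k$-schemes with the following properties.
\begin{itemize}[leftmargin=4.5em]
\item[\rm(Desc)] On $k$-schemes of finite type, $F$ is a pro-cdh sheaf in the sense of \cite{KS23}.
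\item[\rm(Fin)] $F$ sends cofiltered limits with affine transition maps to colimits.
\item[\rm(Rig)$_N$] The fibre of $F(A)\to F(A/I)$ is $(-N)$-connective for every finitely generated $k$-algebra $A$ and nilpotent ideal $I$.
\item[\rm(Val)$_N$] $F(R)$ is $(-N)$-connective for every henselian valuation ring $R$ over $k$.
\end{itemize}
Then $\pi_iF(X)=0$ for every qcqs $k$-scheme $X$ and $i<-N-\vdim(X)$.
\end{theo}
\begin{proof}
Take $S=\Spec k$. As in \cite[\S5]{KS24}, put $\Fc(\fX)=\varprojlim_nF(V(\cI^n))$ for $\fX\in\cC$. By (Desc), $F$ satisfies Nisnevich excision and pro-excision for abstract blowups over each scheme $V(\cI^n)$. Passing to the limit and using Lemma \ref{lem:excision}(1), we see that $\Fc$ is a pro-cdh sheaf.

Let $i<-N$ and let $\fX$ be affine. By (Rig)$_N$, the tower $F(V(\cI^n))$ has bijective transition maps on $\pi_i$ and surjective ones on $\pi_{i+1}$. So Milnor's sequence gives $\pi_i\Fc(\fX)=\pi_iF(\fX_\red)$.

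Let $T$ be saturated, and let $t'$ be a point of an object of $T_\Nis$. By (Fin), the colimit of $\pi_i\Fc$ over the Nisnevich neighbourhoods of $t'$ is $\pi_iF(\cO^h_{t'})$. This vanishes by Proposition \ref{prop:sat}(1) and (Val)$_N$. So $\Omega^\infty\Sigma^e\Fc$ is weakly $(e-N)$-connective for every $e\geq N$.

Write $X=\varprojlim X_\alpha$, with $X_\alpha$ of finite type over $k$ and with affine transition maps \cite[09MV]{Stacks}. The $X_\alpha$ form a pro-object $P$ of $\cC$. We have $\vdim(P)=\vdim(X)$, and $\Fc(P)=F(X)$ by (Fin). If $e>N+\vdim(X)$, then $\Omega^\infty\Sigma^eF(X)$ is connected by Theorem \ref{thm:upper}(1). That is, $\pi_{-e}F(X)=0$.
\end{proof}

Non-connective $K$-theory over $\ZZ$ and the motivic complexes $\ZZ(n)$ of \cite{EM23} over a prime field are Zariski sheaves. They satisfy the four conditions with $N=0$ and $N=n$, respectively. This is verified in \cite[\S\S5.1, 5.4]{KS24}, using the descent theorems of \cite{KST18} and \cite{EM23}. So Theorem \ref{thm:weibel} gives $K_i(X)=0$ for $i<-\vdim(X)$, and it gives \eqref{eq:mot}.

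\begin{thebibliography}{AHW17}
\bibitem[AHW17]{AHW17} A. Asok, M. Hoyois, M. Wendt, \emph{Affine representability results in $\bA^1$-homotopy theory, I: vector bundles}, Duke Math. J. 166 (2017).
\bibitem[BH21]{BH21} T. Bachmann, M. Hoyois, \emph{Norms in motivic homotopy theory}, Ast\'erisque 425 (2021).
\bibitem[Bou24]{Bou24} T. Bouis, \emph{Motivic cohomology of mixed characteristic schemes}, arXiv:2412.06635.
\bibitem[Bou25]{Bou25} T. Bouis, \emph{Weibel vanishing and the projective bundle formula for mixed characteristic motivic cohomology}, arXiv:2507.16501.
\bibitem[CM21]{CM21} D. Clausen, A. Mathew, \emph{Hyperdescent and \'etale $K$-theory}, Invent. Math. 225 (2021).
\bibitem[dJ96]{dJ96} A. J. de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES 83 (1996).
\bibitem[EHIK]{EHIK} E. Elmanto, M. Hoyois, R. Iwasa, S. Kelly, \emph{Cdh descent, cdarc descent, and Milnor excision}, Math. Ann. 379 (2021).
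\bibitem[EM23]{EM23} E. Elmanto, M. Morrow, \emph{Motivic cohomology of equicharacteristic schemes}, arXiv:2309.08463.
\bibitem[FK18]{FK18} K. Fujiwara, F. Kato, \emph{Foundations of rigid geometry I}, EMS, 2018.
\bibitem[Gil72]{Gil72} R. Gilmer, \emph{Multiplicative ideal theory}, Marcel Dekker, 1972.
\bibitem[HA]{HA} J. Lurie, \emph{Higher algebra}, 2017.
\bibitem[HTT]{HTT} J. Lurie, \emph{Higher topos theory}, Ann. of Math. Studies 170, 2009.
\bibitem[Kel26]{Kel26} S. Kelly, \emph{Some explicit counter-examples to Weibel's conjecture}, arXiv:2608.16066.
\bibitem[KS23]{KS23} S. Kelly, S. Saito, \emph{A procdh topology}, arXiv:2401.02699.
\bibitem[KS24]{KS24} S. Kelly, S. Saito, \emph{A pro-cdh topology on formal schemes}, arXiv:2409.14295.
\bibitem[KST18]{KST18} M. Kerz, F. Strunk, G. Tamme, \emph{Algebraic $K$-theory and descent for blow-ups}, Invent. Math. 211 (2018).
\bibitem[KST26]{KST26} S. Kelly, S. Saito, G. Tamme, \emph{On pro-cdh descent on derived schemes}, Geom. Topol. 30 (2026), 337--372.
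\bibitem[Stacks]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}.
\bibitem[Tem11]{Tem11} M. Temkin, \emph{Relative Riemann--Zariski spaces}, Israel J. Math. 185 (2011).
\end{thebibliography}
\end{document}
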